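\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\recol}[1]{\textsc{$#1$-Recoloring}}
\newcommand{\conn}[1]{\textsc{$#1$-Connectedness}}

\title{Hardness of recoloring in even triangulations of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of the $d$-sphere is called even if it is $(d+1)$-colorable.
Ito, Iwamasa, Kobayashi, Maezawa, Nozaki, Okamoto, and Ozeki found a linear-time criterion for all $4$-colorings of an even triangulation of the $2$-sphere to be connected by recolorings of single vertices.
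They asked what happens in higher dimensions and with more colors.
We show that, for every $d\geq 3$, the corresponding problem with $d+2$ colors is coNP-complete, so that no efficient criterion exists unless $\mathrm{P}=\mathrm{NP}$.
This follows from a realization theorem: the join of any connected bipartite graph with $K_{d-1}$ can be obtained from an even triangulation of the $d$-sphere by deleting dominated vertices.
Moreover, the problem is coNP-hard for every $d \geq 2$ and $k \geq d+3$ colors, except in the trivial range $d=2$, $k\geq 7$ and possibly in the case $d=2$, $k=5$.
In addition, deciding whether two given $k$-colorings are connected is PSPACE-complete for all $d\geq 2$ and $k\geq d+3$ outside the trivial range.
This includes the case $d=2$, $k=6$, which was also left open by Ito et al.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 2022, Ito, Iwamasa, Kobayashi, Maezawa, Nozaki, Okamoto, and Ozeki~\cite{Ito} studied the single-vertex analogue of Fisk's theorem~\cite{Fisk} on Kempe-changes in $3$-colorable triangulations of the $2$-sphere.
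One of their main theorems says that all $4$-colorings of such a triangulation are connected by recolorings of single vertices if and only if cutting it along its separating triangles leaves only octahedra.
The proof relies on a generating theorem of Matsumoto and Nakamoto~\cite{MN}, and the criterion can be tested in linear time.

We fix the terminology.
A \emph{$k$-coloring} of a graph $G$ is a proper coloring with colors from $\{0,1,\dots,k-1\}$.
The \emph{$k$-coloring reconfiguration graph} $\R_k(G)$ has the $k$-colorings of $G$ as its vertices, two of them being adjacent if they differ at exactly one vertex.
Two $k$-colorings are \emph{single-equivalent} if they lie in the same component of $\R_k(G)$.
A triangulation of the $d$-sphere $S^d$ is \emph{even} if its $1$-skeleton is $(d+1)$-colorable.
We consider the following two problems.
\begin{description}
\item[\underline{\conn{k}}]
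\item[Input:] A $k$-colorable graph $G$.
\item[Question:] Is $\R_k(G)$ connected?
\end{description}
\begin{description}
\item[\underline{\recol{k}}]
\item[Input:] A graph $G$ and two $k$-colorings $\alpha,\beta$ of $G$.
\item[Question:] Are $\alpha$ and $\beta$ single-equivalent?
\end{description}

The concluding section of~\cite{Ito} raises, among others, the following questions.
\emph{Which even triangulations of $S^d$ have a connected $(d+2)$-coloring reconfiguration graph when $d\geq 3$?}
\emph{How hard are \conn{5}, \conn{6}, and \recol{6} for even triangulations of $S^2$?}
For the first question, it is suggested there to look for a high-dimensional generating theorem.
For \recol{6}, it is suggested to look for an even triangulation of $S^2$ with a $6$-coloring in which no vertex can be recolored.

In this paper, we prove the following results. The numbers $d$ and $k$ are always fixed.
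\begin{enumerate}
\item For $d\geq 3$ and every connected bipartite graph $B$, there is an even triangulation of $S^d$ whose $k$-colorings behave, for all $k\geq d+2$ at once, like the $(k-d+1)$-colorings of $B$ (Theorem~\ref{thm:realize} and Corollary~\ref{cor:transfer}).
\item For $d\geq 3$, \conn{(d+2)} is coNP-complete for even triangulations of $S^d$ (Theorem~\ref{thm:conp}).
\item \conn{k} is coNP-hard for even triangulations of $S^d$ if $d\geq 3$ and $k\geq d+3$, or if $d=2$ and $k=6$ (Theorem~\ref{thm:more}).
\item \recol{k} is PSPACE-complete in the same cases (Theorem~\ref{thm:pspace}).
\end{enumerate}

The second result answers the first question.
Unless $\mathrm{NP}=\mathrm{coNP}$, connectedness has no polynomial-time verifiable certificate in any dimension $d \geq 3$, whether it comes from a decomposition, a generating theorem, or anything else.
The cases with six colors need a different idea from the one suggested in~\cite{Ito}.
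Every even triangulation of $S^2$ has a vertex of degree four, and such a vertex can be recolored in every $6$-coloring; hence the desired triangulation does not exist.
Instead, we construct a $3$-colorable planar graph on $72$ vertices that has a $6$-coloring in which no vertex can be recolored, and we show how to triangulate a $3$-colorable planar graph without changing the components of $\R_6$.

Table~\ref{tab} summarizes the situation.
For $d=2$ and $k\geq 7$, every instance is a YES-instance, because planar graphs are $5$-degenerate~\cite{CHJ08}.
We have not been able to settle \conn{5} for $d=2$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{ll|cccc}
 & & $k=d+2$ & $k=d+3$ & $k=d+4$ & $k\geq d+5$\\ \hline
\conn{k} & $d=2$ & linear time~\cite{Ito} & unresolved & \textbf{coNP-hard} & trivial\\
 & $d\geq 3$ & \textbf{coNP-c} & \textbf{coNP-hard} & \textbf{coNP-hard} & \textbf{coNP-hard}\\ \hline
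\recol{k} & $d=2$ & not treated & PSPACE-c~\cite{Ito} & \textbf{PSPACE-c} & trivial\\
 & $d\geq 3$ & not treated & PSPACE-c~\cite{Ito} & \textbf{PSPACE-c} & \textbf{PSPACE-c}
\end{tabular}
\caption{Even triangulations of $S^d$. Bold entries are proved here; ``c'' stands for ``complete.''}
\label{tab}
\end{table}

Our reductions start from known results for graphs that carry no triangulation.
Cereceda, van den Heuvel, and Johnson~\cite{CHJ09} proved that \conn{3} is coNP-complete for bipartite graphs, and Bousquet~\cite{Bousquet} derived the coNP-hardness of \conn{k} for $k\geq 4$ by taking joins with complete graphs.
Bonsma and Cereceda~\cite{BC} proved the PSPACE-completeness of \recol{k} for $k \geq 4$.
We also use a theorem of Feghali, Johnson, and Paulusma~\cite{FJP} on $(\Delta+1)$-colorings, together with hardness results for covering complete graphs~\cite{KPT,BJKTV}.
The new difficulty is to place such instances inside a sphere.
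Triangulating a given graph usually constrains its colorings and also creates many new ones, and a reduction to \conn{k} has to control all of them.
Local moves that preserve even triangulations were studied by Izmestiev, Klee, and Novik~\cite{IKN}.
The move we use is designed to insert one prescribed edge while creating only dominated vertices.

As in~\cite{Ito}, a triangulation is given as a simplicial complex, with the promise that it triangulates $S^d$.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and basic lemmas.
Section~\ref{sec:realize} realizes bipartite graphs in spheres of dimension at least three, and planar $3$-colorable graphs in the $2$-sphere.
Section~\ref{sec:conn} deals with \conn{k}, and Section~\ref{sec:pspace} with \recol{k}.
Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $N(v)$ denotes the set of neighbors of a vertex $v$.
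The \emph{join} $G\ast H$ of two graphs is their disjoint union together with all edges between them.
We use the same symbol for the join of simplicial complexes, and write $\Lk(\sigma)$ for the link of a simplex $\sigma$.
When a graph-theoretic notion is applied to a triangulation, it refers to the $1$-skeleton.

A vertex $v$ of $G$ is \emph{dominated} by a vertex $w\neq v$ if $N(v)\subseteq N(w)$; note that $v$ and $w$ are then nonadjacent.
We say that $G$ \emph{folds onto} $H$ if $H$ is obtained from $G$ by repeatedly deleting a dominated vertex.
A vertex is \emph{$k$-removable} if it is dominated or has degree at most $k-2$, and $G$ \emph{$k$-reduces to} $H$ if $H$ is obtained from $G$ by repeatedly deleting a $k$-removable vertex.
The following lemma is standard (see e.g.,~\cite{BW,CHJ08}).

\begin{lemma}\label{lem:reduce}
Suppose that $G$ $k$-reduces to $H$.
Then every $k$-coloring of $H$ extends to $G$, and two $k$-colorings of $G$ are single-equivalent if and only if their restrictions to $H$ are.
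In particular, $\R_k(G)$ is connected if and only if $\R_k(H)$ is.
\end{lemma}
\begin{proof}
We may assume that $H=G-v$.
Let $\varphi,\varphi'$ be equal or adjacent in $\R_k(H)$.
Then some color is absent from $N(v)$ in both of them.
Indeed, if $v$ has degree at most $k-2$, then $\varphi$ and $\varphi'$ together use at most $k-1$ colors on $N(v)$; if $v$ is dominated by $w$, then the color $\varphi(w)$ works.
Thus every vertex and every edge of $\R_k(H)$ lifts to $\R_k(G)$.
Since any two extensions of the same coloring are equal or adjacent, every path lifts, with prescribed ends.
Conversely, a path in $\R_k(G)$ restricts to a walk in $\R_k(H)$.
\end{proof}

The next lemma follows the idea used by Bousquet~\cite{Bousquet}.
For a $k$-coloring $\alpha$ of $H$, let $\alpha^+$ be the $(k+1)$-coloring of $H\ast K_1$ that gives the color $k$ to the new vertex.

\begin{lemma}\label{lem:apex}
Let $H$ be a $(k-1)$-colorable graph.
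\begin{itemize}
\item[{\rm (1)}] Two $k$-colorings $\alpha,\beta$ of $H$ are single-equivalent if and only if $\alpha^+,\beta^+$ are.
\item[{\rm (2)}] $\R_k(H)$ is connected if and only if $\R_{k+1}(H\ast K_1)$ is.
\end{itemize}
\end{lemma}
\begin{proof}
If a $k$-coloring misses a color, then any two color classes can be exchanged by moving classes, one vertex at a time, to the unused color.
Hence a component of $\R_k(H)$ containing such a coloring is invariant under all permutations of the colors.

(1).
The only-if part is clear.
Let $z$ be the new vertex, and take a path from $\alpha^+$ to $\beta^+$.
Along the path, label the $k$ colors that are not on $z$ bijectively by $0,\dots,k-1$, starting with the identity.
When $z$ changes from $a$ to $b$, pass the label of $b$ to $a$.
Neither color appears on $H$ at that moment, so the labels on $H$ do not change.
The labels therefore describe a walk in $\R_k(H)$ from $\alpha$ to $\pi\circ\beta$ for some permutation $\pi$.
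If $z$ is never recolored, then $\pi$ is the identity.
Otherwise the walk visits a coloring that misses a color, and so the component of $\alpha$ also contains $\beta$.

(2).
The if part follows from (1).
Suppose that $\R_k(H)$ is connected.
For each color $a$, the colorings that give $a$ to $z$ induce a copy of $\R_k(H)$.
The copies for $a$ and $b$ are joined by an edge, since $H$ has a coloring avoiding both $a$ and $b$.
\end{proof}

A $k$-coloring is \emph{frozen} if every vertex has all the other $k-1$ colors in its neighborhood.
For a $(k-1)$-regular graph, a frozen $k$-coloring is the same thing as a covering map onto $K_k$.
In this case, distinct vertices at distance at most two receive distinct colors.

Feghali, Johnson, and Paulusma~\cite{FJP} proved that, if $G$ is connected and has maximum degree $\Delta\geq 3$, then $\R_{\Delta+1}(G)$ has at most one component with more than one vertex.
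The isolated vertices of $\R_k(G)$ are exactly the frozen colorings, so we obtain the following.

\begin{theorem}[\cite{FJP}]\label{thm:FJP}
Let $k\geq 4$, and let $G$ be a connected $(k-1)$-regular graph.
Then $\R_k(G)$ is connected if and only if $G$ has no frozen $k$-coloring.
\end{theorem}

\section{Realization of graphs in spheres}\label{sec:realize}

\subsection{High-dimensional case}

The main result of this subsection is the following.

\begin{theorem}\label{thm:realize}
Let $d\geq 3$.
Given a connected bipartite graph $B$ with at least one edge, we can construct in polynomial time an even triangulation of $S^d$ that folds onto $B\ast K_{d-1}$.
\end{theorem}

We first describe the local move.
Let $K$ be a triangulation of $S^3$ with a $4$-coloring $\gamma$, and let $xy$ be an edge of $K$.
Its link $Z:=\Lk(xy)$ is a cycle, on which the two colors other than $\gamma(x)$ and $\gamma(y)$ alternate.
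Let $u,v$ be vertices of $Z$ that have different colors and are nonadjacent in $K$.
The chord $uv$ divides $Z$ into two cycles $Z_1$ and $Z_2$, named in either order, whose intersection is the edge $uv$.
Let $P$ be the path $x\,y'\,x'\,y$, where $x'$ and $y'$ are new vertices.
The \emph{insertion of $uv$ at $xy$} replaces the subcomplex $xy\ast Z$ of $K$ by
\[
(xy\ast Z_1)\ \cup\ (P\ast Z_2).
\]

\begin{lemma}\label{lem:insert}
Let $K'$ be obtained from $K$ by the insertion of $uv$ at $xy$.
\begin{itemize}
\item[{\rm (1)}] $K'$ is a triangulation of $S^3$, and $\gamma$ extends to a $4$-coloring of $K'$.
\item[{\rm (2)}] Every simplex of $K$ that does not contain the edge $xy$ belongs to $K'$, and the link of $xy$ in $K'$ is $Z_1$.
\item[{\rm (3)}] The $1$-skeleton of $K'$ is obtained from that of $K$ by adding the edge $uv$ and the two vertices $x',y'$, where
\[
N(y')=\{x,x'\}\cup V(Z_2),\qquad N(x')=\{y,y'\}\cup V(Z_2).
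\]
In particular, $y'$ is dominated by $y$, and after the deletion of $y'$, the vertex $x'$ is dominated by $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be the complex consisting of the two isolated vertices $x$ and $y$.
The join of a path from $x$ to $y$ with a cycle $C$ is a $3$-ball with boundary $S\ast C$.
The balls $xy\ast Z_1$ and $P\ast Z_2$ intersect in $S\ast uv$, which is a disk in the boundary of each.
Hence their union is a $3$-ball with boundary $S\ast Z$, the same boundary as that of $xy\ast Z$.

Let $K^-$ be the subcomplex of the simplices of $K$ not containing the edge $xy$.
Then $K=K^-\cup(xy\ast Z)$, and the two parts intersect in $S\ast Z$.
A simplex of the new ball that is not in $S\ast Z$ contains the edge $xy$, the edge $uv$, or a new vertex, and so it does not belong to $K^-$.
Thus the new ball also meets $K^-$ exactly in $S\ast Z$, and $K'$ is homeomorphic to $K$.
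The coloring extends by $\gamma(x'):=\gamma(x)$ and $\gamma(y'):=\gamma(y)$.
This proves (1).

Statement (2) holds because $K^-\subseteq K'$ and $P$ does not contain the edge $xy$.
The edge $xy$ itself remains in $K'$, so no edge is lost, and the description in (3) is read off from the definition.
Finally, $y$ is adjacent to $x$, $x'$, and all vertices of $Z$, while $x$ is adjacent to $y$ and all vertices of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We first consider $d=3$.
By traversing a spanning tree of $B$, twice if necessary, we obtain a closed walk of even length at least four that visits every vertex.
Regard it as a homomorphism $\phi$ from a cycle $C$ onto the vertex set of $B$.
Let $\widetilde B$ be the graph on $V(C)$ in which $u$ and $v$ are adjacent if and only if $\phi(u)\phi(v)\in E(B)$.
Then $\widetilde B$ is bipartite and contains $C$.
Vertices with the same image under $\phi$ have the same neighbors in $\widetilde B$, and so $\widetilde B$ folds onto $B$.
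Let $f_1,\dots,f_m$ be the edges of $\widetilde B$ that are not in $C$.

Put $r:=\max\{2,m\}$, and let $D$ be a cycle $y_0y_1\cdots y_{2r-1}y_0$.
Let $\widetilde D$ be obtained from $D$ by adding the chords $y_0y_{2i+1}$ for $1\leq i\leq r-2$.
In $\widetilde D$, the vertex $y_0$ is adjacent to all vertices of odd index, and thus it dominates every other vertex of even index.
Deleting those vertices leaves a star.
Hence $\widetilde D$ folds onto $K_2$.

We start with the complex $C\ast D$.
It is a triangulation of $S^3$, and it is $4$-colored by using $0,1$ on $C$ and $2,3$ on $D$.
We modify it in two stages.

In the first stage, fix an edge $e$ of $C$; its link is $D$.
For $i=1,\dots,r-2$ in this order, insert $y_0y_{2i+1}$ at $e$, taking $Z_2$ to be the cycle $y_0y_{2i-1}y_{2i}y_{2i+1}y_0$.
This is possible, because by Lemma~\ref{lem:insert}~(2), the link of $e$ just before the $i$th insertion is $y_0y_{2i-1}y_{2i}\cdots y_{2r-1}y_0$.

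In the second stage, choose distinct edges $g_1,\dots,g_m$ of $D$.
For $j=1,\dots,m$ in this order, insert $f_j$ at $g_j$, naming $Z_1$ and $Z_2$ arbitrarily.
To see that this is possible, let $u$ be an end of $f_j$.
The triangle $g_j\ast u$ belongs to $C\ast D$, and contains none of the edges $e,g_1,\dots,g_{j-1}$.
By Lemma~\ref{lem:insert}~(2), it survives all earlier insertions.
Hence both ends of $f_j$ lie on the current link of $g_j$.
They have different colors, and by Lemma~\ref{lem:insert}~(3), they are still nonadjacent.

Let $K$ be the resulting even triangulation of $S^3$.
We delete the pairs of new vertices in the reverse order of their creation.
All inserted chords have both ends in $V(C)\cup V(D)$.
Therefore, once the later pairs have been deleted, the vertices $x',y'$ of a pair have exactly the neighbors listed in Lemma~\ref{lem:insert}~(3), and they can be deleted as dominated vertices.
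This shows that $K$ folds onto $\widetilde B\ast\widetilde D$.
A vertex that is dominated in one factor of a join is also dominated in the join.
Hence $K$ folds onto $B\ast K_2$.
The number of insertions is $O(\#V(B)^2)$, so the construction takes polynomial time.

For $d>3$, take the suspension of $K$ repeatedly, $d-3$ times in all.
Each suspension raises the dimension by one and adds two nonadjacent vertices that are adjacent to all the previous ones.
They receive one new color, and one of them dominates the other.
The result is an even triangulation of $S^d$ that folds onto $B\ast K_{d-1}$.
\end{proof}

Combining this with Lemma~\ref{lem:reduce} and $d-1$ applications of Lemma~\ref{lem:apex} gives the following.

\begin{corollary}\label{cor:transfer}
Let $d\geq 3$ and $k\geq d+2$.
Then \conn{(k-d+1)} and \recol{(k-d+1)} for connected bipartite graphs reduce in polynomial time to \conn{k} and \recol{k}, respectively, for even triangulations of $S^d$.
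\end{corollary}

\subsection{Two-dimensional case}

In dimension two, we add vertices of small degree instead of dominated vertices.

\begin{theorem}\label{thm:fill}
Given a planar graph $H$ with at least four vertices and a $3$-coloring of $H$, we can construct in polynomial time an even triangulation of $S^2$ that $6$-reduces to $H$.
\end{theorem}
\begin{proof}
Fix an embedding of $H$ in $S^2$ and identify the three colors with $\Z/3\Z$.
We repeatedly place a new vertex inside a face and join it to at most four vertices of this face, on which at most two colors appear.
The new vertex receives a color that is absent from its neighbors.
The graph remains simple, plane, and $3$-colored, and it $6$-reduces to $H$.

We first make the graph $2$-connected.
If it is disconnected, we join a new vertex to two vertices of different components on a common face.
If it is connected and has a cut vertex $v$, then two edges $vu,vw$ that are consecutive around $v$ lie in different blocks; we join a new vertex to $u$ and $w$, which decreases the number of blocks.
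After this, every face is bounded by a cycle.

Consider a face of length $m\geq 4$, and orient its boundary.
Give each boundary edge the sign $+$ or $-$ according as the color increases or decreases by one along it.
A subpath whose signs alternate uses only two colors.
Joining a new vertex to all vertices of such a subpath with one, two, or three edges creates some triangles and one further face, again bounded by a cycle.
For a sign $s$, the cyclic sequence of signs changes as follows:
\[
\text{(a)}\ (s)\mapsto(-s,-s),\qquad
\text{(b)}\ (s,-s)\mapsto(-s,s),\qquad
\text{(c)}\ (s,-s,s)\mapsto(-s,-s).
\]

Suppose that both signs occur.
Some sign $s$ occurs at least twice, so with $O(m^2)$ applications of (b) we can make $(s,-s,s)$ appear consecutively.
Then (c) decreases the length to $m-1$.

Suppose that all signs equal $s$.
Then $m$ is divisible by three, and so $m\geq 6$.
After applying (a), the sign $s$ occurs $m-1$ times and $-s$ twice.
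After applying (b) and (c) as above, $s$ occurs $m-3$ times and $-s$ three times.
Now the length is $m$ and both signs occur, so the previous case applies.

Repeating this for every face, we obtain, in polynomially many steps, a simple $3$-colored plane graph with at least four vertices in which all faces are triangles.
This is an even triangulation of $S^2$.
\end{proof}

To apply Theorem~\ref{thm:fill}, we need a $3$-colorable planar graph with a frozen $6$-coloring.
The icosahedron has a frozen $6$-coloring, but it is not $3$-colorable.

\begin{theorem}\label{thm:F}
There is a connected $5$-regular planar graph $F$ on $72$ vertices that is $3$-colorable and has a frozen $6$-coloring.
\end{theorem}
\begin{proof}
Consider the cube with vertex set $\{0,1\}^3$, with coordinates indexed by $\Z/3\Z$.
The \emph{direction} of an edge is the coordinate that changes along it, and the \emph{type} of a face is the coordinate that is constant on it.
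For each face $P$ of the cube, take vertices $a(P,p)$ and $b(P,p)$ for each of its four corners $p$, and a vertex $c(P,e)$ for each of its four edges $e$.
This gives $72$ vertices.

For a corner $p$ of $P$, let $p',p''$ be its neighbors on $P$, and let $P',P''$ be the other faces containing $p$, where $P'$ contains the edge $pp'$.
The graph $F$ is defined by
\begin{align*}
N(a(P,p))&=\{a(P,p'),\ a(P,p''),\ b(P,p),\ c(P,pp'),\ c(P,pp'')\},\\
N(b(P,p))&=\{a(P,p),\ b(P',p),\ b(P'',p),\ c(P,pp'),\ c(P,pp'')\},\\
N(c(P,pp'))&=\{a(P,p),\ a(P,p'),\ b(P,p),\ b(P,p'),\ c(P',pp')\}.
\end{align*}
It is connected and $5$-regular, and it can be drawn on the surface of the cube as follows.
In each face $P$, draw the $8$-cycle formed by the $b$- and $c$-vertices close to the boundary, with $b(P,p)$ near $p$ and $c(P,e)$ near the midpoint of $e$.
Inside it, draw the $4$-cycle of the $a$-vertices, and join each $a$-vertex to three consecutive vertices of the $8$-cycle.
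The remaining edges of $F$ cross the edges of the cube, three disjoint ones at each edge.
Thus $F$ is planar.

For a $3$-coloring, put $\epsilon(p):=(-1)^{p_0+p_1+p_2}\in\Z/3\Z$.
On a face $P$ of type $j$, set
\[
a(P,p)\mapsto j+\epsilon(p),\qquad b(P,p)\mapsto j-\epsilon(p),\qquad c(P,e)\mapsto j.
\]
This is proper, since adjacent corners have opposite values of $\epsilon$ and intersecting faces have different types.

For a frozen $6$-coloring, let $g_0,g_1,g_2$ be the nonzero elements of $(\Z/2\Z)^2$, so that $g_0+g_1+g_2=0$.
Put $w(p):=p_0g_0+p_1g_1+p_2g_2$.
We use the six colors of $(\Z/2\Z)^2\cup\{+,-\}$.
On a face $P$ of type $j$, set
\[
a(P,p)\mapsto w(p),\qquad b(P,p)\mapsto w(p)+g_j,\qquad
c(P,e)\mapsto\begin{cases}+&\text{if $e$ has direction $j+1$},\\ -&\text{if $e$ has direction $j+2$}.\end{cases}
\]
Write $w:=w(p)$, and let $l,l'$ be the directions of $pp',pp''$, so that $\{j,l,l'\}=\Z/3\Z$.
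\begin{itemize}
\item The vertex $a(P,p)$ has color $w$. Its neighbors have colors $w+g_l$, $w+g_{l'}$, $w+g_j$, $+$, and $-$.
\item The vertex $b(P,p)$ has color $w+g_j$. Since $P'$ and $P''$ have types $l'$ and $l$, its neighbors have colors $w$, $w+g_{l'}$, $w+g_l$, $+$, and $-$.
\item The first four neighbors of $c(P,pp')$ have colors $w$, $w+g_l$, $w+g_j$, and $w+g_l+g_j=w+g_{l'}$.
The two faces containing $pp'$ have types $l+1$ and $l+2$, so $c(P,pp')$ and $c(P',pp')$ receive opposite signs.
\end{itemize}
Hence every closed neighborhood contains each of the six colors exactly once.
\end{proof}

\section{Connectedness of the coloring reconfiguration graph}\label{sec:conn}

\subsection{The case of $d+2$ colors}

We use two known results.
The first concerns bipartite graphs.
Given a $3$-coloring with colors in $\Z/3\Z$, the \emph{weight} of an oriented cycle is the number of its edges along which the color increases by one, minus the number along which it decreases by one.

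\begin{theorem}[\cite{CHJ09}]\label{thm:CHJ}
For a bipartite graph $B$, the graph $\R_3(B)$ is disconnected if and only if some cycle has nonzero weight in some $3$-coloring of $B$.
Moreover, \conn{3} is coNP-complete for bipartite graphs.
\end{theorem}

The second concerns spheres.
A $(d+2)$-coloring of a triangulation of $S^d$ is a simplicial map to the boundary of a $(d+1)$-simplex.
Fix orientations of both spheres.
The coloring is \emph{balanced} if, for each $(d-2)$-simplex, the map preserves the orientation of exactly half of the $d$-simplices containing it.

\begin{theorem}[\cite{Ito}]\label{thm:balanced}
Let $K$ be an even triangulation of $S^d$ with $d\geq 2$.
The balanced $(d+2)$-colorings of $K$ form one component of $\R_{d+2}(K)$, namely the one containing the $(d+1)$-colorings.
\end{theorem}

\begin{theorem}\label{thm:conp}
For every $d\geq 3$, \conn{(d+2)} is coNP-complete for even triangulations of $S^d$.
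\end{theorem}
\begin{proof}
By Theorem~\ref{thm:balanced}, $\R_{d+2}(K)$ is disconnected if and only if $K$ has a $(d+2)$-coloring that is not balanced.
Such a coloring can be verified in polynomial time, so the problem belongs to coNP.

For the hardness, let $B$ be a bipartite graph, and make it connected by adding bridges between its components.
This creates no cycle and keeps the graph bipartite.
Any $3$-coloring of $B$ can be made proper on the bridges by adding a suitable constant to the colors in each component, which changes no weight.
By Theorem~\ref{thm:CHJ}, the answer to \conn{3} is unchanged.
Thus \conn{3} is coNP-hard for connected bipartite graphs, and Corollary~\ref{cor:transfer} with $k=d+2$ completes the proof.
\end{proof}

\subsection{The case of more colors}

\begin{theorem}\label{thm:more}
\conn{k} is coNP-hard for even triangulations of $S^d$ if $d\geq 3$ and $k\geq d+3$, or if $d=2$ and $k=6$.
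\end{theorem}

We reduce from the problem of covering a complete graph.

\begin{theorem}[\cite{KPT,BJKTV}]\label{thm:cover}
For every $q\geq 4$, it is NP-complete to decide whether a $(q-1)$-regular graph has a frozen $q$-coloring~\cite{KPT}.
For $q=6$, the problem is NP-complete even for planar graphs~\cite{BJKTV}.
\end{theorem}

Let $G_1,G_2$ be disjoint $(q-1)$-regular graphs with edges $xx'\in E(G_1)$ and $yy'\in E(G_2)$.
Their \emph{edge sum} is obtained by deleting $xx'$ and $yy'$ and adding $xy$ and $x'y'$.
It is $(q-1)$-regular, and it is planar if $G_1$ and $G_2$ are.
The next lemma is proved by a counting argument familiar from the theory of graph covers.

\begin{lemma}\label{lem:sum}
Let $q\geq 4$.
The edge sum has a frozen $q$-coloring if and only if both $G_1$ and $G_2$ have one.
\end{lemma}
\begin{proof}
For the if part, permute the colors on $G_2$ so that $y$ has the color of $x'$ and $y'$ has the color of $x$.

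For the only-if part, take a frozen coloring of the edge sum, and let $n_i$ be the number of vertices of color $i$ in $V(G_1)$.
The edges between two color classes $i$ and $j$ form a perfect matching of their union.
Hence $n_i-n_j$ equals the number of edges leaving $V(G_1)$ from color $i$ to color $j$, minus the number leaving from color $j$ to color $i$.

Let $x$ and $y$ have colors $a$ and $b$, and suppose that $x'$ and $y'$ do not have colors $b$ and $a$, respectively.
Then $n_a>n_b$.
For each of the $q-2\geq 2$ other colors $c$, we have $n_c\neq n_a$ or $n_c\neq n_b$.
So some edge leaving $V(G_1)$ has one end of color $c$ and the other end of color $a$ or $b$.
Together with $xy$, this gives at least three edges leaving $V(G_1)$, a contradiction.
Therefore $x'$ has the color of $y$, and $y'$ has the color of $x$.
It follows that the restrictions to $G_1$ and $G_2$ are frozen colorings.
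\end{proof}

By taking edge sums of components along edges that lie on cycles, we may assume that the input graphs in Theorem~\ref{thm:cover} are connected.

\begin{lemma}\label{lem:bip}
For every $q\geq 4$, it is NP-hard to decide whether a connected $(q-1)$-regular bipartite graph has a frozen $q$-coloring.
\end{lemma}
\begin{proof}
Let $G$ be a connected $(q-1)$-regular graph.
Let $\widehat G$ be its bipartite double cover, which has two vertices $u^0,u^1$ for each $u\in V(G)$, and two edges $u^0v^1,u^1v^0$ for each $uv\in E(G)$.
Then $G$ has a frozen $q$-coloring if and only if $\widehat G$ has one in which $u^0$ and $u^1$ have the same color for every $u$.

Take a perfect matching $M$ of the regular bipartite graph $\widehat G$.
For each $u\in V(G)$, let $v$ be the neighbor of $u$ with $u^0v^1\in M$, and choose a neighbor $w\neq v$ of $u$ with $u^1w^0\notin M$.
This is possible since $q-1\geq 3$.
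As $u$ ranges over $V(G)$, all the chosen edges $u^0v^1$ and $u^1w^0$ are distinct.

For each $u$, we replace its two chosen edges by the following gadget.
Take new vertices $a_1,\dots,a_q$ and $b_1,\dots,b_q$, and all edges $a_ib_j$ with $i\neq j$ except $a_1b_2$ and $a_3b_1$.
Add the four edges
\[
u^0b_2,\qquad a_1v^1,\qquad u^1a_3,\qquad b_1w^0.
\]
The resulting graph $B$ is bipartite and $(q-1)$-regular.
Inside a gadget, any two of the $a_i$ have a common neighbor, because at most three of the $b_j$ fail to be adjacent to both.
The same holds for any two of the $b_j$.
In particular, each gadget is connected.
It joins $u^0$, $u^1$, $v^1$, and $w^0$, and so $B$ is connected.

Suppose that $G$ has a frozen $q$-coloring, and copy it to $\widehat G$.
In the gadget for $u$, enumerate the colors as $c_1,\dots,c_q$ so that $u,v,w$ have colors $c_1,c_2,c_3$, and give $c_i$ to both $a_i$ and $b_i$.
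This is a frozen $q$-coloring of $B$.

Conversely, take a frozen $q$-coloring of $B$ and consider the gadget for $u$.
The $a_i$ have distinct colors, and so do the $b_j$.
For each $i\neq 1$, either $a_i$ is adjacent to all $b_j$ with $j\neq i$, or $b_i$ is adjacent to all $a_j$ with $j\neq i$.
In both cases, $a_i$ and $b_i$ have the same color $c_i$.
Hence $a_1$ and $b_1$ also have the same color $c_1$.
Each of $b_2,a_1,a_3,b_1$ must find its missing color outside the gadget, so $u^0,v^1,u^1,w^0$ have colors $c_1,c_2,c_1,c_3$, respectively.
Thus $u^0$ and $u^1$ have the same color.
Moreover, each of these four vertices sees in the gadget the same color that it would see along the deleted edge.
The restriction to $\widehat G$ is therefore frozen, and it yields a frozen $q$-coloring of $G$.
The lemma now follows from Theorem~\ref{thm:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
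Suppose first that $d\geq 3$, and put $q:=k-d+1\geq 4$.
By Lemma~\ref{lem:bip} and Theorem~\ref{thm:FJP}, \conn{q} is coNP-hard for connected bipartite graphs.
The assertion follows from Corollary~\ref{cor:transfer}.

Suppose next that $d=2$ and $k=6$.
Let $G$ be a connected $5$-regular planar graph, and let $F$ be the graph of Theorem~\ref{thm:F}.
At every edge of $G$, take the edge sum with a new copy of $F$, and call the result $H$.
Since every edge of $F$ lies on a cycle, $H$ is connected.
It is also planar and $5$-regular.
To $3$-color $H$, give the color $0$ to all vertices of $G$, and $3$-color each copy of $F$ so that the ends of its deleted edge have colors $1$ and $2$.
By Theorem~\ref{thm:fill}, we can construct an even triangulation $K$ of $S^2$ that $6$-reduces to $H$.

By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:FJP}, $\R_6(K)$ is connected if and only if $H$ has no frozen $6$-coloring.
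By Lemma~\ref{lem:sum}, this holds if and only if $G$ has no frozen $6$-coloring.
Theorem~\ref{thm:cover} completes the proof.
\end{proof}

\section{PSPACE-completeness}\label{sec:pspace}

The case $k=d+3$ of the following theorem is due to Ito et al.~\cite{Ito}.

\begin{theorem}\label{thm:pspace}
\recol{k} is PSPACE-complete for even triangulations of $S^d$ if $d\geq 3$ and $k\geq d+3$, or if $d=2$ and $k\in\{5,6\}$.
\end{theorem}

We use the following result, which also covers membership in PSPACE.

\begin{theorem}[\cite{BC}]\label{thm:BC}
For every $q\geq 4$, \recol{q} is PSPACE-complete, even for bipartite graphs.
For $q=4$, it is PSPACE-complete even for bipartite planar graphs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Suppose first that $d\geq 3$, and put $q:=k-d+1\geq 4$.
A bipartite graph can be made connected by adding vertices of degree two, each joining two components.
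The graph stays bipartite, and the new vertices are $q$-removable.
By Theorem~\ref{thm:BC} and Lemma~\ref{lem:reduce}, \recol{q} is PSPACE-hard for connected bipartite graphs.
The assertion follows from Corollary~\ref{cor:transfer}.

It remains to consider $d=2$ and $k=6$.
Let $\alpha,\beta$ be $4$-colorings of a bipartite planar graph $B$.
For each vertex $v$ of $B$, take two copies of the graph $F$ of Theorem~\ref{thm:F}, each with a frozen $6$-coloring.
Join $v$ to a vertex of color $4$ in the first copy and to a vertex of color $5$ in the second.
Let $H$ be the resulting graph, and let $\alpha',\beta'$ be the $6$-colorings of $H$ that extend $\alpha,\beta$ by these frozen colorings.

Starting from $\alpha'$, no vertex in a copy of $F$ can ever be recolored.
Hence the vertices of $B$ can never receive the colors $4$ and $5$, and the copies of $F$ impose no other restriction on them.
Therefore, $\alpha'$ and $\beta'$ are single-equivalent in $\R_6(H)$ if and only if $\alpha$ and $\beta$ are single-equivalent in $\R_4(B)$.

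The copies of $F$ are attached by bridges, so $H$ is planar, and a $3$-coloring of $H$ is obtained from those of $B$ and $F$ by permuting the colors in each copy.
By Theorem~\ref{thm:fill}, we can construct an even triangulation $K$ of $S^2$ that $6$-reduces to $H$.
Extend $\alpha'$ and $\beta'$ greedily to $K$.
By Lemma~\ref{lem:reduce}, the extensions are single-equivalent if and only if $\alpha'$ and $\beta'$ are.
Theorem~\ref{thm:BC} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For even triangulations of $S^d$, we have obtained the following.
\begin{itemize}
\item[(i)] \conn{(d+2)} is coNP-complete for every $d\geq 3$ (Theorem~\ref{thm:conp}), in contrast to the linear-time criterion of~\cite{Ito} for $d=2$.
\item[(ii)] \conn{k} is coNP-hard for $k\geq d+3$, except when $d=2$ and $k\neq 6$ (Theorem~\ref{thm:more}).
\item[(iii)] \recol{k} is PSPACE-complete for $k\geq d+3$, except in the trivial range $d=2$, $k\geq 7$ (Theorem~\ref{thm:pspace}).
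\end{itemize}

Related to (i), the criterion of~\cite{Ito} says in particular that the octahedron is the only even flag triangulation of $S^2$ with a connected $4$-coloring reconfiguration graph.
Here a complex is \emph{flag} if every clique spans a simplex.
Our insertion creates cliques that span no simplex, so Theorem~\ref{thm:conp} says nothing about this class.
Is the boundary of the cross-polytope the only even flag triangulation of $S^d$ with a connected $(d+2)$-coloring reconfiguration graph?

Related to (ii), we have proved only a lower bound and have not determined the exact complexity.
For $d\geq 3$, Corollary~\ref{cor:transfer} transfers any stronger lower bound for connected bipartite graphs to spheres.
The one case in which we have no lower bound at all is \conn{5} for even triangulations of $S^2$.
Our method does not apply there, because the vertices of degree four used in Theorem~\ref{thm:fill} need not be $5$-removable.

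\end{document}
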